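\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand\cu{\underline{C}}
\newcommand\au{\underline{A}}
\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\obj{\operatorname{Obj}}
\newcommand\ord{\mathrm{Ord}}
\newcommand\rmod{R\text{-}\mathrm{mod}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Filt{\operatorname{Filt}}
\newcommand\kxy{k\langle x,y\rangle}

\begin{document}

\title{A Nullstellensatz for large triangulated categories and Vop\v{e}nka's principle}
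\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondarko and Sosnilo proved that a set of objects of a small triangulated category is cut out by cohomological functors whenever it is closed under extensions and retracts. We determine what it takes to remove the word ``small''. The theorem holds, for morphisms as well as for objects, for every class that satisfies a solution set condition. Without such a condition it is false, even for a Hom-finite category. Its validity in all triangulated categories that have models is equivalent to Vop\v{e}nka's principle. So is its validity just for thick subcategories of $D(\z)$, or for thick subcategories of spectra, or for localizing subcategories of $D(\kxy)$.

In particular, Vop\v{e}nka's principle is necessary in the theorem of Casacuberta, Guti\'errez and Rosick\'y on the coreflectivity of localizing subcategories. We also prove, with no additional axioms, that $D(\kxy)$ has a proper class of localizing subcategories.
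\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\cu$ be a triangulated category that is linear over a commutative ring $R$, and let $E\subset\obj\cu$ be closed under extensions and retracts. The Nullstellensatz of Bondarko and Sosnilo \cite[Theorem 0.1]{bs} says the following: if $\cu$ is \emph{small}, then for each $Y\notin E$ some $R$-linear cohomological functor $\cu^{op}\to\rmod$ vanishes on $E$ but not on $Y$.

The smallness assumption excludes the unbounded derived category of a nonzero ring, the stable homotopy category $SH$, and the big motivic categories. Enlarging the universe does not solve the problem, since the functors so obtained take values in large modules. We therefore say that $E$ is a \emph{zero class} if for each $Y\notin E$ there is a cohomological functor, with values in a locally small abelian category, that vanishes on $E$ but not on $Y$. This paper studies when the Nullstellensatz holds in this sense.

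We say that $E$ satisfies the \emph{left solution set condition} if for each $X\in\obj\cu$ there is a set $E_X\subset E$ such that every morphism from $X$ to an element of $E$ factors through an element of $E_X$. The \emph{right} condition is the dual one. Both hold if $E$ is a set. One of them holds if $E$ is preenveloping or precovering.

\begin{theo}\label{pos}
Let $\cu$ be a locally small $R$-linear triangulated category, and let $E\subset\obj\cu$ be extension-closed and Karoubi-closed. Assume either that

(a) $E$ satisfies the left or the right solution set condition, or that

(b) Vop\v{e}nka's principle holds and $\cu$ has a model (see \S\ref{snot}).

\noindent Then the following statements hold.

1. If a morphism $f$ does not factor through an element of $E$, then there is an $R$-linear cohomological functor $F:\cu^{op}\to\rmod$ with $F|_E=0$ and $F(f)\neq0$. In particular, $E$ is a zero class.

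2. If $E$ is thick, then $\cu/E$ is locally small, and $E$ is the class of zeros of a single $R$-linear cohomological functor $\cu^{op}\to\rmod$.
\end{theo}

Taking $\cu$ small and $f=\operatorname{id}_Y$ gives the theorem of \cite{bs}. Case (b) applies to every $E$ in each of the large categories listed above. Our main result is that the axiom used in (b) is exactly the one required.

\begin{theo}\label{main}
Let $k$ be a field. The following statements are equivalent.

1. Vop\v{e}nka's principle holds.

2. In any triangulated category that has a model, every extension-closed Karoubi-closed class is a zero class.

3. Every thick subcategory of $D(\z)$ is a zero class.

4. Every thick subcategory of $SH$ is a zero class.

5. Every localizing subcategory of $D(\kxy)$ is a zero class.

6. Every localizing subcategory of $D(\kxy)$ is coreflective.

7. Every Verdier quotient of $D(\z)$ is locally small.
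\end{theo}

Vop\v{e}nka's principle fails in the constructible universe. Hence the Nullstellensatz for $D(\z)$ cannot be proved from the usual axioms, if these are consistent. For categories without models no axiom can help: Proposition \ref{homfin} gives an unconditional counterexample in a Hom-finite category.

One motivation in \cite{bs} was to describe the zeros of \emph{representable} functors. Our construction gives the following unconditional result about them.

\begin{coro}\label{proper}
For any field $k$, the category $D(\kxy)$ has a proper class of localizing subcategories of the form ${}^\perp W$. More precisely, for every cardinal $\lambda$ there are at least $\lambda$ distinct ones.
\end{coro}

Let us compare these statements with earlier work. For thick $E$, part 1 of Theorem \ref{pos} is a standard property of the Verdier quotient, provided that this quotient is locally small. Casacuberta and Neeman \cite{cn} showed that Verdier quotients need not be locally small (see also \cite{kr2}). This alone does not rule out separating functors. Ogawa \cite{og} constructed localizations of essentially small triangulated categories at extension-closed subcategories. Our proof of part 1 uses injective hulls in a functor category, a standard tool for studying annihilators of cohomological functors (cf. \cite{kr}), and we claim no originality for its small case.

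Casacuberta, Guti\'errez and Rosick\'y \cite{cgr}, addressing a question from \cite{hps}, deduced from Vop\v{e}nka's principle that every localizing subcategory of the homotopy category of a stable combinatorial model category is coreflective. This is the implication $1\Rightarrow6$ above, and it gives the Nullstellensatz for localizing $E$. They left open whether any large cardinal principle is needed. The implication $6\Rightarrow1$ answers that question. The closest converses known to us concern subcategories that are not required to be triangulated: orthogonality classes and torsion classes of abelian groups \cite{prz,cox}, and classes closed under products and fibres, whose reflectivity is equivalent to the weak Vop\v{e}nka principle \cite{cg}. Whether cohomological Bousfield classes always form a set is recorded as unknown in \cite[\S2]{bchsz}; see Remark \ref{last}.

Several ingredients of our counterexamples are borrowed. The passage from graphs to modules is due to Prze\'zdziecki \cite{prz} (see also \cite{gp}) and relies on a method of Corner \cite{cor}; we prove the variant that we need. Lemma \ref{chase} adapts an argument of Chase \cite{ch}, and Lemma \ref{perp} is a small object argument in the style of \cite{et}. What we add is the obstruction of \S\ref{sobs} and a way of making arbitrarily large modules behave like compact objects (\S\ref{sloc}).

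Three questions are not settled here. We do not know whether Vop\v{e}nka's principle implies the Nullstellensatz for well generated categories that are not assumed to have a model. We do not know whether a single functor suffices in Theorem \ref{pos} when $E$ is not thick. Finally, we prove nothing new about \emph{localizing} subcategories of $SH$.

The paper is organized as follows. In \S\ref{snot} we fix terminology. In \S\ref{spos} we prove Theorem \ref{pos}. In \S\ref{sneg} we construct the counterexamples and prove Theorem \ref{main}. In \S\ref{sappl} we prove Corollary \ref{proper}.

\section{Notation and conventions}\label{snot}

\begin{itemize}
\item We work in G\"odel--Bernays set theory with global choice. Equivalently for our purposes, one may fix a Grothendieck universe and call its elements sets and its subsets classes. The class of ordinals is denoted by $\ord$. Categories are locally small, with the possible exception of Verdier quotients.

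\item As in \cite{bs}, cohomological functors are contravariant. A class $E\subset\obj\cu$ is \emph{extension-closed} if $0\in E$ and $B\in E$ for every distinguished triangle $A\to B\to C\to A[1]$ with $A,C\in E$. It is \emph{Karoubi-closed} if it contains all retracts of its elements. It is \emph{thick} if it has both properties and $E[1]=E$. A thick class that is closed under coproducts is \emph{localizing}. We identify classes of objects with full subcategories.

\item For $D\subset\obj\cu$ we write ${}^\perp D$ for the class of $c$ such that $\cu(c,d[n])=0$ for all $d\in D$ and $n\in\z$. The class $D^\perp$ is defined dually.

\item We say that $\cu$ \emph{has a model} if there is a full and essentially surjective functor $\underline{K}'\to\cu$, where $\underline{K}'$ is a full subcategory of a locally presentable category $\underline{K}$. This holds for the homotopy category of a stable combinatorial model category (take the fibrant-cofibrant objects). So it holds for $SH$ and for the unbounded derived category $D(A)$ of any ring $A$. It also holds for all small categories and for homotopy categories of complexes of modules, and it passes to full subcategories.

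\item A \emph{graph} is a set with a binary relation, and morphisms are maps that preserve the relation. A family of graphs is \emph{rigid} if the only morphisms between its members are the identities. \emph{Vop\v{e}nka's principle} is either of the following equivalent statements (see \cite[\S6.A]{ar} and \cite[\S2]{cgr}).

(V1) There is no rigid family of graphs indexed by $\ord$.

(V2) For every family $(K_\alpha)_{\alpha\in\ord}$ of objects of a locally presentable category there is a morphism $K_\alpha\to K_\beta$ for some $\alpha<\beta$.

\item A \emph{semibrick} in an abelian category is a family of objects whose endomorphism rings are division rings, with no nonzero morphisms between distinct members. For a semibrick $\mathcal S$, let $\Filt\mathcal S$ be the class of objects that have a finite filtration with factors in $\mathcal S$. By Ringel's theorem \cite[\S1.2]{rin}, this class is \emph{wide}, that is, closed under kernels, cokernels and extensions.

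\item If $\mathcal W$ is wide, then the complexes with all cohomology in $\mathcal W$ form a thick subcategory of the derived category. This follows from the long exact sequence. The same holds for spectra with all homotopy groups in a wide class of abelian groups.
\end{itemize}

\section{Proof of the theorem in the presence of solution sets}\label{spos}

We first reduce case (b) of Theorem \ref{pos} to case (a). This use of Vop\v{e}nka's principle is a familiar one (cf. \cite[\S2]{cgr}).

\begin{lem}\label{vp}
If Vop\v{e}nka's principle holds and $\cu$ has a model, then every class $E\subset\obj\cu$ satisfies the left solution set condition.
\end{lem}
\begin{proof}
Suppose that the condition fails for $X$. By recursion choose morphisms $u_\alpha:X\to e_\alpha$ with $e_\alpha\in E$, for $\alpha\in\ord$, such that $u_\beta$ does not factor through $e_\alpha$ for any $\alpha<\beta$. Up to isomorphism, they lift to morphisms $K\to K_\alpha$ in $\underline{K}'$ with a common source. The category of objects of $\underline{K}$ under $K$ is locally presentable \cite[1.57]{ar}. So (V2) gives a morphism $K_\alpha\to K_\beta$ under $K$ for some $\alpha<\beta$. Its image in $\cu$ shows that $u_\beta$ factors through $e_\alpha$, a contradiction.
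\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}(1)]
Let $f:X\to Y$. Assume first that the left solution set condition holds.

Choose a small full triangulated subcategory $\cu_0$ that contains $X$ and $Y$, and contains $E_Z$ for every $Z\in\obj\cu_0$. It is obtained in countably many steps by adding shifts, finite sums, cones and the sets $E_Z$. Let $\underline{M}$ be the Grothendieck category of $R$-linear functors $\cu_0^{op}\to\rmod$. For $Z\in\obj\cu$ put $h_Z=\cu(-,Z)|_{\cu_0}$.

Let $M$ be the quotient of $h_Y$ by the subfunctor of morphisms that factor through an element of $E$. Let $M\subset I$ be an injective hull, and set
$$F(Z)=\underline{M}(h_Z,I),\qquad Z\in\obj\cu.$$
This is an $R$-linear functor. It is cohomological because $I$ is injective. The map $F(f)$ sends the composite $h_Y\to M\subset I$ to a morphism $h_X\to I$ whose value on $\operatorname{id}_X$ is $[f]\neq0$. Thus $F(f)\ne0$.

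Suppose that $\varphi:h_e\to I$ is nonzero for some $e\in E$. Since $M$ is essential in $I$, there are $Z\in\obj\cu_0$ and morphisms $u:Z\to e$ and $g:Z\to Y$ such that $\varphi(u)=[g]\neq0$ in $M(Z)$. Factor $u$ through some $u':Z\to e_0$ with $e_0\in E_Z$, and choose a distinguished triangle
$$Z'\xrightarrow{\ w\ }Z\xrightarrow{\ u'\ }e_0\longrightarrow Z'[1]$$
in $\cu_0$. Then $[gw]=\varphi(uw)=0$. So $gw$ factors through some $a:Z'\to e_1$ with $e_1\in E$.

Let $P$ be a homotopy pushout of $w$ and $a$. Then $g$ factors through $P$, and there is a distinguished triangle $e_1\to P\to e_0\to e_1[1]$ (see \cite[\S1.4]{nee}). Hence $P\in E$ and $[g]=0$, a contradiction. Thus $F|_E=0$.

Now assume the right solution set condition. Applying the above to $\cu^{op}$ gives a homological functor $G:\cu\to\rmod$ with $G|_E=0$ and $G(f)\neq0$. We take $F=\Hom_\z(G(-),\q/\z)$.

Finally, if $Y\notin E$, then $\operatorname{id}_Y$ does not factor through an element of $E$, because $E$ is Karoubi-closed. So $E$ is a zero class.
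\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}(2)]
We check that $T=\cu/E$ is locally small. By duality we may assume the left condition. Write a morphism $X\to Y$ in $T$ as $gs^{-1}$, where $s:X'\to X$ has its cone $e$ in $E$. The morphism $X\to e$ factors through some $u:X\to e_0$ with $e_0\in E_X$. A chosen fibre $s_u:X_u\to X$ of $u$ then factors as $s_u=sv$, and $gs^{-1}=(gv)s_u^{-1}$. The pairs $(u,gv)$ range over a set, as required.

The kernel of $\cu\to T$ is $E$. So it remains to find an $R$-linear cohomological functor on $T$ that vanishes only on zero objects. Enumerate the objects of $T$ as $(Y_\alpha)$, where $\alpha$ runs through an initial segment of $\ord$. Let $T_\alpha$ be the thick subcategory generated by the $Y_\beta$ with $\beta<\alpha$. It is essentially small, so $T/T_\alpha$ is locally small by the previous paragraph. Put
$$F(X)=\bigoplus_{\alpha}\ \bigoplus_{n\in\z}\ (T/T_\alpha)(X,Y_\alpha[n]).$$
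For $X=Y_\gamma$ only the terms with $\alpha\le\gamma$ can be nonzero. Hence $F$ is a cohomological functor with values in $\rmod$.

Let $X\ne0$, and let $\alpha$ be least with $X\in T_{\alpha+1}$. Then $X\notin T_\alpha$, since $T_0=0$ and the chain $(T_\alpha)$ is continuous. If $F(X)=0$, then the functor $(T/T_\alpha)(X,-)$ vanishes on $T_\alpha$ and on all shifts of $Y_\alpha$. It therefore vanishes on $T_{\alpha+1}$, and so on $X$. This gives $X\in T_\alpha$, a contradiction.
\end{proof}

\section{Failure of the theorem in the general case}\label{sneg}

\subsection{An obstruction to separating functors}\label{sobs}

All our counterexamples rest on one observation: a nonzero object cannot have a proper class of pairwise complementary direct summands.

\begin{lem}\label{spread}
Let $\xi_\alpha:g_\alpha\to X$, for $\alpha\in\ord$, be morphisms in $\cu$. For $\alpha<\beta$ let $e_{\alpha\beta}$ be a cone of $(\xi_\alpha,\xi_\beta):g_\alpha\oplus g_\beta\to X$. Let $F$ be a cohomological functor with values in a locally small abelian category. If $F$ vanishes on all $e_{\alpha\beta}$ and $e_{\alpha\beta}[-1]$, then $F(X)=0$.
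\end{lem}
\begin{proof}
For $\alpha<\beta$ the morphism $F(X)\to F(g_\alpha)\oplus F(g_\beta)$ is invertible. So the kernels $K_\alpha$ of $F(\xi_\alpha)$ satisfy $F(X)=K_\alpha\oplus K_\beta$. In particular, each $K_\alpha$ is the image of an idempotent of $\End F(X)$. Since this ring is a set, $K_\alpha=K_\beta$ for some $\alpha<\beta$. Hence $F(X)=0$.
\end{proof}

The difficulty is to keep $X$ out of the subcategory generated by the $e_{\alpha\beta}$. We use the following configuration.

\begin{defi}\label{star}
A \emph{star} in an abelian category is a semibrick consisting of an object $X$ and objects $f_\alpha$, for $\alpha\in\ord$, together with nonzero classes $\xi_\alpha\in\Ext^1(f_\alpha,X)$. For $\alpha<\beta$ we denote by
$$0\to X\to e_{\alpha\beta}\to f_\alpha\oplus f_\beta\to0$$
the extension with class $(\xi_\alpha,\xi_\beta)$.
\end{defi}

In the derived category these are the cones of Lemma \ref{spread}, with $g_\alpha=f_\alpha[-1]$.

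\begin{lem}\label{brick}
For any star, the objects $e_{\alpha\beta}$ form a semibrick, the rings $\End(e_{\alpha\beta})$ embed in $\End(X)$, and $\Hom(e_{\alpha\beta},X)=0$. In particular, $X\notin\Filt\{e_{\alpha\beta}\}$.
\end{lem}
\begin{proof}
For every $\gamma$ we have $\Hom(f_\gamma,X)=0$, and the connecting map $\Hom(f_\gamma,f_\alpha\oplus f_\beta)\to\Ext^1(f_\gamma,X)$ is injective. Hence $\Hom(f_\gamma,e_{\alpha\beta})=0$. So restriction to $X$ is an injection
$$\Hom(e_{\alpha\beta},e_{\gamma\delta})\longrightarrow\Hom(X,e_{\gamma\delta})=\End(X).$$
Thus a nonzero $\varphi:e_{\alpha\beta}\to e_{\gamma\delta}$ induces an automorphism $a$ of $X$. It also induces $b:f_\alpha\oplus f_\beta\to f_\gamma\oplus f_\delta$ with $a_*(\xi_\alpha,\xi_\beta)=b^*(\xi_\gamma,\xi_\delta)$. Since $a_*\xi_\alpha$ and $a_*\xi_\beta$ are nonzero, $b$ is nonzero on both summands. It follows that $(\alpha,\beta)=(\gamma,\delta)$ and that $b$ is invertible. So $\varphi$ is invertible.

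A nonzero morphism $e_{\alpha\beta}\to X$ would give a nonzero endomorphism of $e_{\alpha\beta}$ that is not surjective, which is impossible. Finally, every nonzero object of $\Filt\{e_{\alpha\beta}\}$ has some $e_{\alpha\beta}$ as a subobject.
\end{proof}

\begin{pr}\label{homfin}
For any field $k$ there is a $k$-linear triangulated category with finite-dimensional hom-spaces that contains a thick subcategory which is not a zero class.
\end{pr}
\begin{proof}
Consider the quiver with vertices $*$ and $\alpha\in\ord$, and one arrow $\alpha\to*$ for each $\alpha$. Its representations of finite total dimension form a hereditary abelian category $\au$ with enough projectives. So $D^b(\au)$ is the homotopy category of bounded complexes of projectives, and its hom-spaces are finite-dimensional.

The simple representations form a star, with $X$ the one at $*$. Let $E$ be the thick subcategory of complexes with cohomology in $\Filt\{e_{\alpha\beta}\}$. Then $X\notin E$ by Lemma \ref{brick}. By Lemma \ref{spread}, every cohomological functor that vanishes on $E$ vanishes on $X$.
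\end{proof}

\subsection{From graphs to modules}\label{sgraphs}

In this subsection $\Lambda$ is either $\z_{(p)}$, for a prime $p$, or the local ring $k[s]_{(s)}$. Let $\mathfrak G$ be the category of graphs whose vertex sets are subsets of $\mathbb N$. Let $\Sigma$ consist of all morphisms of $\mathfrak G$ and one more symbol $z$. Then $|\Sigma|=2^{\aleph_0}$. Let $B$ be the free $\Lambda$-algebra on $\Sigma$.

For a graph $\Gamma$, let $L(\Gamma)$ be the free $\Lambda$-module on the set of all morphisms $g:C\to\Gamma$ with $C\in\obj\mathfrak G$. We make it a $B$-module as follows. A morphism $\sigma$ of $\mathfrak G$ sends $g$ to $g\sigma$ if this composite is defined, and to $0$ otherwise. The symbol $z$ acts by zero.

\begin{lem}[cf. \cite{prz}]\label{lin}
Every $B$-linear map $\varphi:L(\Gamma)\to L(\Gamma')$ is a $\Lambda$-linear combination of maps induced by morphisms $\Gamma\to\Gamma'$.
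\end{lem}
\begin{proof}
The map $\varphi$ is a natural transformation $\Lambda[\Hom(-,\Gamma)]\to\Lambda[\Hom(-,\Gamma')]$ of functors on $\mathfrak G$, and hence on all countable graphs. For a countable induced subgraph $D\subset\Gamma$, let $\mu_D\in\Lambda[\Hom(D,\Gamma')]$ be the image of the inclusion. The elements $\mu_D$ are compatible with restriction. So the number of nonzero terms of $\mu_D$ is a nondecreasing function of $D$. It is bounded, because a countable union of countable subgraphs is countable.

Choose $D_0$ for which this number is maximal. For $D\supset D_0$, restriction is a coefficient-preserving bijection from the terms of $\mu_D$ to those of $\mu_{D_0}$. The terms therefore glue to finitely many morphisms $h_i:\Gamma\to\Gamma'$, and there are $c_i\in\Lambda$ with $\mu_D=\sum c_ih_i|_D$ for all $D\supset D_0$. Every $g:C\to\Gamma$ factors through such a $D$. Hence $\varphi(g)=\sum c_ih_ig$.
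\end{proof}

\begin{lem}[cf. \cite{cor,prz}]\label{corner}
There is a fully faithful $\Lambda$-linear functor $\Phi$ from the category of $B$-modules that are free over $\Lambda$ to the category of torsion-free $\Lambda$-modules. It preserves short exact sequences, and $|M|\le|\Phi(M)|\le|M|+2^{\aleph_0}$.
\end{lem}
\begin{proof}
Let $\hat\Lambda$ be the completion of $\Lambda$, and let $K\subset\hat K$ be the two fields of fractions. Choose elements $a$, $a_\sigma$, $b_\sigma$ of $\hat\Lambda$, for $\sigma\in\Sigma$, that are algebraically independent over $K$. For $\z_{(p)}$ they exist by counting. For $k[s]_{(s)}$, choose them in $k_0[[s]]$ independent over $k_0(s)$, where $k_0$ is the prime field. They remain independent over $k(s)$, since $k\otimes_{k_0}k_0[[s]]\to k[[s]]$ is injective.

Write $KM$, $\hat\Lambda M$ and $\hat KM$ for the extensions of scalars of $M$. Inside $\hat KM$ put
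$$V(M)=KM+aKM+\sum_{\sigma\in\Sigma}(a_\sigma+b_\sigma\sigma)KM,\qquad\Phi(M)=V(M)\cap\hat\Lambda M.$$
The sum is direct, so $V(M)$ is naturally a direct sum of $2^{\aleph_0}$ copies of $KM$. Since $M\subset\Phi(M)$, this gives faithfulness and the cardinality bounds. From $\hat K=K+\hat\Lambda$ and $K\cap\hat\Lambda=\Lambda$ we get
$$V(M)/\Phi(M)\cong\hat KM/\hat\Lambda M,\qquad\Phi(M)/M\cong V(M)/KM.$$
By the first isomorphism, $\Phi$ is the kernel of an epimorphism of exact functors, so it is exact. By the second, $\Phi(M)/M$ is divisible.

To prove fullness, let $\varphi:\Phi(M)\to\Phi(N)$ be $\Lambda$-linear. Extend $\varphi|_M$ to a $\hat K$-linear map $\psi:\hat KM\to\hat KN$. Then $\varphi-\psi$ induces a map from the divisible module $\Phi(M)/M$ to the free $\hat\Lambda$-module $\hat\Lambda N$, and this map must be zero. So $\psi$ extends $\varphi$, and $\psi(V(M))\subset V(N)$.

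View the elements of $V(N)$ as polynomials of degree at most one in $a,a_\sigma,b_\sigma$ with coefficients in $KN$. For $m\in M$, both $\psi(m)$ and $a\psi(m)=\psi(am)$ lie in $V(N)$. So $\psi(m)$ has degree zero, and $\psi(m)\in KN\cap\hat\Lambda N=N$. Next, $a_\sigma\psi(m)+b_\sigma\psi(\sigma m)$ lies in $V(N)$. In any element of $V(N)$, the coefficient of $b_\sigma$ is obtained by applying $\sigma$ to the coefficient of $a_\sigma$. Hence $\psi(\sigma m)=\sigma\psi(m)$. Thus $\psi|_M$ is $B$-linear and $\varphi=\Phi(\psi|_M)$.
\end{proof}

Combining the two lemmas, for a rigid family $(\Gamma_i)$ we obtain
\begin{equation}\label{rigid}
\Hom_\Lambda(\Phi L(\Gamma_i),\Phi L(\Gamma_j))=\begin{cases}\Lambda&\text{if }i=j,\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The case of abelian groups and spectra}\label{sz}

\begin{pr}\label{zcase}
If Vop\v{e}nka's principle fails, then each of $D(\z)$ and $SH$ contains a thick subcategory that is not a zero class.
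\end{pr}
\begin{proof}
Take $\Lambda=\z_{(p)}$ and a rigid family consisting of graphs $\Gamma_*$ and $\Gamma_\alpha$, for $\alpha\in\ord$. Put $L_i=L(\Gamma_i)$, $X=\Phi(L_*)$ and $f_\alpha=\Phi(L_\alpha)$. Choose nonzero $\Lambda$-linear maps $\zeta_\alpha:L_\alpha\to L_*$. Let $N_\alpha$ be $L_*\oplus L_\alpha$ with the action of $z$ changed to $z(v,w)=(\zeta_\alpha w,0)$. By Lemma \ref{corner} we get exact sequences of abelian groups
$$0\to X\to\Phi(N_\alpha)\to f_\alpha\to0.$$
Denote their classes by $\xi_\alpha$, and let $e_{\alpha\beta}$ be the extension with class $(\xi_\alpha,\xi_\beta)$.

Let $\au$ be the Serre quotient of the category of abelian groups by the groups of bounded exponent. For torsion-free $G$ and $G'$ we have $\au(G,G')=\Hom(G,G')\otimes\q$. Additive maps between $\Lambda$-modules are $\Lambda$-linear. So, by (\ref{rigid}), $X$ and the $f_\alpha$ form a semibrick in $\au$.

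Suppose that $\xi_\alpha$ splits in $\au$. Since $\Phi$ is fully faithful, there is then a $B$-linear map $\rho:L_\alpha\to N_\alpha$ that lifts multiplication by an integer $n\neq0$. This gives $(n\zeta_\alpha w,0)=z\rho(w)=\rho(zw)=0$ for all $w$, which is false. Thus we have a star in $\au$.

Let $\mathcal W$ be the class of abelian groups whose images in $\au$ belong to $\Filt\{e_{\alpha\beta}\}$. It is wide because the quotient functor is exact, and $X\notin\mathcal W$ by Lemma \ref{brick}. Let $E\subset D(\z)$ consist of the complexes with all cohomology in $\mathcal W$. Then $E$ is thick, it contains all $e_{\alpha\beta}$, and $X\notin E$. By Lemma \ref{spread} it is not a zero class.

For $SH$, take the spectra with all homotopy groups in $\mathcal W$. Apply Lemma \ref{spread} to the images of the $\xi_\alpha$ under the exact Eilenberg--Mac\,Lane functor $D(\z)\to SH$.
\end{proof}

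\subsection{The case of localizing subcategories}\label{sloc}

Now we must keep $X$ out of a subcategory that is closed under coproducts. The modules $e_{\alpha\beta}$ are arbitrarily large, so a map from one of them to the union of a chain need not factor through a member of the chain. We will force it to do so by adding one more operator.

Call a $k[t]$-module \emph{$\aleph_1$-free} if it is torsion-free and its submodules of finite rank are finitely generated. Such a module $M$ satisfies $\bigcap_nt^nM=0$. For a set $S$, let $H(S)$ be the module of countably supported functions $S\to k[t]$. It is $\aleph_1$-free, since a submodule of finite rank is mapped injectively by the projection to some finite set of coordinates.

\begin{lem}\label{chase}
Let $(M_i)_{i\le\delta}$ be a continuous increasing chain of $k[t]$-modules, where $\delta$ is a limit ordinal. Assume that $M_0$ and all $M_{i+1}/M_i$ are $\aleph_1$-free. Then $M=M_\delta$ and all $M/M_i$ are $\aleph_1$-free. Moreover, the image of every homomorphism $\varphi:H(S)\to M$ lies in some $M_i$ with $i<\delta$.
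\end{lem}
\begin{proof}
The modules $M$ and $M/M_i$ are torsion-free. Intersect a submodule of finite rank in one of them with the chain. The successive quotients are torsion-free and finitely generated, and only finitely many of them are nonzero, for reasons of rank. So the submodule is finitely generated.

For $h\in H(S)$, let $\ell(h)<\delta$ be the least $i$ with $\varphi(h)\in M_i$. It is zero or a successor. If the last assertion fails, then there are $h_1,h_2,\dots$ with $0<\ell(h_1)<\ell(h_2)<\cdots$. Since all $M/M_i$ are torsion-free, $\ell(\sum_{n\le N}p_nh_n)=\ell(h_N)$ whenever $p_n\in k[t]$ and $p_N\neq0$.

List the union of the supports of the $h_n$ as $s_1,s_2,\dots$. Cut the sequence $(h_n)$ into consecutive blocks, the $n$-th of length $n+1$. Some nontrivial $k[t]$-linear combination of the $n$-th block vanishes at $s_1,\dots,s_n$. Replacing $h_n$ by this combination, we may assume that $h_n(s_m)=0$ for $m\le n$. The ordinals $i_n=\ell(h_n)$ still increase strictly. Put $i_0=0$ and $i=\sup i_n\le\delta$.

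The image of $\varphi(h_n)$ in the $\aleph_1$-free module $M/M_{i_{n-1}}$ is nonzero. So we can choose integers $0=c_1<c_2<\cdots$ successively such that
\begin{equation}\label{notin}
t^{c_n}\varphi(h_n)\notin M_{i_{n-1}}+t^{c_{n+1}}M\qquad\text{for all }n\ge1.
\end{equation}
The sum $h=\sum_nt^{c_n}h_n$ is finite at each point of $S$, so it defines an element of $H(S)$. For each $n$,
\begin{equation}\label{tail}
\varphi(h)-\sum_{m\le n}t^{c_m}\varphi(h_m)\in t^{c_{n+1}}M.
\end{equation}
Hence the image of $\varphi(h)$ in $M/M_i$ is divisible by every power of $t$, and so it is zero. By continuity, $\varphi(h)\in M_{i_{n-1}}$ for some $n$. For this $n$, (\ref{tail}) contradicts (\ref{notin}).
\end{proof}

Put $A=\kxy$ and $A'=k\langle s,r,t,u\rangle$. Define a homomorphism $A\to M_3(A')$ by
$$x\mapsto\begin{pmatrix}0&1&0\\0&0&1\\0&0&0\end{pmatrix},\qquad y\mapsto\begin{pmatrix}0&s&r\\0&t&u\\1&0&0\end{pmatrix}.$$
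The elements $x^m(yx^2y)x^n$ with $0\le m,n\le2$ map to the nine matrix units. So this homomorphism is surjective. Hence $M\mapsto M^3$ is an exact, fully faithful functor from $A'$-modules to $A$-modules.

Fix $\tau\in A$ that maps to the scalar matrix $t$. We regard every $A$-module as a $k[t]$-module by letting $t$ act as $\tau$. An $A$-module is \emph{special} if, as a $k[t]$-module, it is isomorphic to some $H(S)$. A graph is \emph{big} if it has more than $|k|+2^{\aleph_0}$ vertices.

\begin{lem}\label{special}
1. A rigid family of big graphs yields a semibrick of special $A$-modules with the same index class. All its endomorphism rings equal $k$.

2. If Vop\v{e}nka's principle fails, then there is a star of $A$-modules such that $X$ and all $e_{\alpha\beta}$ are special and $\End(e_{\alpha\beta})=k$.
\end{lem}
\begin{proof}
1. Take $\Lambda=k[s]_{(s)}$. Let $\Gamma_i$ be a member of the family, with vertex set $S_i$, and put $G_i=\Phi L(\Gamma_i)$. The rank of $L(\Gamma_i)$ is $|S_i|^{\aleph_0}$: the edgeless graph on $\mathbb N$ gives the lower bound, and $\mathfrak G$ has only $2^{\aleph_0}$ objects. So $G_i$ has cardinality $|S_i|^{\aleph_0}$, and so does $H(S_i)$. This cardinal exceeds $|k|+\aleph_0$, so it is also the $k$-dimension of both spaces.

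We make $G_i$ an $A'$-module. The element $s$ acts through $\Lambda$. The action of $t$ is transported along any $k$-linear isomorphism $G_i\cong H(S_i)$. The element $r$ acts by any $k$-linear operator with one-dimensional image, and $u$ acts by zero.

An $A'$-linear map $G_i\to G_j$ is $k[s]$-linear, hence $\Lambda$-linear. By (\ref{rigid}), it is zero for $i\neq j$, and it is multiplication by some $c\in\Lambda$ for $i=j$. In the latter case $c$ preserves the $k$-line $rG_i$. As $G_i$ is torsion-free over $\Lambda$, this gives $c\in k$. Since $H(S)\oplus H(S')\cong H(S\sqcup S')$, the modules $G_i^3$ are special. They form the required semibrick.

2. The members of a rigid family are pairwise non-isomorphic, so those that are not big form a set. Hence there is a rigid family of big graphs $\Gamma_*$ and $\Gamma_\alpha$, for $\alpha\in\ord$. Choose nonzero $k$-linear maps $\zeta_\alpha:G_\alpha\to G_*$. Change the action of $u$ on $G_*\oplus G_\alpha$ to $u(v,w)=(\zeta_\alpha w,0)$. This extension of $G_\alpha$ by $G_*$ does not split, because $u$ acts nontrivially on it.

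Applying $M\mapsto M^3$ gives a star with $X=G_*^3$. The modules $e_{\alpha\beta}$ are special, since their defining sequences split over $k[t]$. Their endomorphism rings equal $k$ by Lemma \ref{brick}.
\end{proof}

\begin{lem}\label{perp}
Let $\mathcal S$ be a set of special $A$-modules that form a semibrick with all endomorphism rings equal to $k$. Let $X$ be a special module with $\Hom_A(e,X)=0$ for all $e\in\mathcal S$. Then $X$ embeds in a module $W$ that belongs to $\mathcal S^\perp\subset D(A)$.
\end{lem}
\begin{proof}
Choose a regular cardinal $\mu$ larger than $|A|$ and than $|e|$ for all $e\in\mathcal S$. We construct a continuous chain $(W_i)_{i\le\mu}$ with $W_0=X$. Given $W_i$, choose a $k$-basis $I_e$ of $\Ext^1(e,W_i)$ for each $e\in\mathcal S$. Let
$$0\to W_i\to W_{i+1}\to Q_i=\bigoplus_{e\in\mathcal S}e^{(I_e)}\to0$$
be the extension whose restriction to each summand is the corresponding basis element. The module $Q_i$ is $\aleph_1$-free, being a direct sum of $\aleph_1$-free modules.

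The components of a map $e\to Q_i$ are scalars on the copies of $e$ and zero on the other summands. Evaluating at a nonzero element of $e$ shows that only finitely many of them are nonzero. Thus $\Hom(e,Q_i)=k^{(I_e)}$, and the connecting map $\Hom(e,Q_i)\to\Ext^1(e,W_i)$ is bijective. Consequently $\Hom(e,W_{i+1})=\Hom(e,W_i)$, and the map $\Ext^1(e,W_i)\to\Ext^1(e,W_{i+1})$ is zero.

It follows by induction that $\Hom(e,W_i)=0$ for all $i\le\mu$. At limit ordinals this uses Lemma \ref{chase}, which applies because $e$ is special.

Put $W=W_\mu$. Choose a free presentation $0\to N\to P\to e\to0$ with $|P|<\mu$. A class in $\Ext^1(e,W)$ is represented by a map $N\to W$, and this map lands in some $W_i$ with $i<\mu$. So the class comes from $\Ext^1(e,W_i)$, and it is zero. The higher Ext groups vanish because the free algebra $A$ is hereditary.
\end{proof}

\begin{pr}\label{loccase}
If Vop\v{e}nka's principle fails, then $D(A)$ contains a localizing subcategory that is not a zero class.
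\end{pr}
\begin{proof}
Take the star of Lemma \ref{special}(2). For $\lambda\in\ord$ put
$$\mathcal S_\lambda=\{e_{\alpha\beta}:\alpha<\beta<\lambda\},\qquad E_\lambda={}^\perp(\mathcal S_\lambda^\perp),\qquad E=\bigcup_{\lambda\in\ord}E_\lambda.$$
The $E_\lambda$ form an increasing chain of localizing subcategories, and every set of elements of $E$ lies in one of them. So $E$ is localizing. It contains all $e_{\alpha\beta}$.

By Lemmas \ref{brick} and \ref{perp}, for each $\lambda$ there is a nonzero morphism from $X$ to an element of $\mathcal S_\lambda^\perp$. Hence $X\notin E$. By Lemma \ref{spread}, $E$ is not a zero class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{pos}, statement 1 implies 2 and 7. Statement 2 contains 3, 4 and 5 as special cases. Each of 3, 4 and 5 implies 1, by Propositions \ref{zcase} and \ref{loccase}.

Statement 7 implies 3: for $Y\notin E$, use the functor $(D(\z)/E)(-,Y)$.

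The implication $1\Rightarrow6$ is the theorem of \cite{cgr} quoted in the introduction. Finally, assume 6, and let $E$ be localizing. Every $Y$ fits into a distinguished triangle $e\to Y\to W\to e[1]$ with $e\in E$ and $W\in E^\perp$. If $Y\notin E$, then $Y\to W$ is nonzero, since otherwise $Y$ would be a retract of $e$. So $\Hom(-,W)$ vanishes on $E$ but not on $Y$. This proves 5.
\end{proof}

\section{An application: zeros of representable functors}\label{sappl}

No set-theoretic hypothesis is used in this section's main argument.

\begin{proof}[Proof of Corollary \ref{proper}]
Put $\kappa=|k|+2^{\aleph_0}$. We may assume that $\lambda>2^\kappa$. Every small category embeds fully in the category of graphs (see \cite[2.65]{ar}). So there is a rigid family of $\lambda$ graphs. At most $2^\kappa$ of them are not big, and we discard these. Lemma \ref{special}(1) then gives a semibrick $(G_i)_{i<\lambda}$ of special $A$-modules with endomorphism rings $k$.

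For $j<\lambda$, apply Lemma \ref{perp} to $X=G_j$ and $\mathcal S=\{G_i:i\neq j\}$. We get a module $W_j$ such that $G_i\in{}^\perp W_j$ if and only if $i\ne j$. Hence the localizing subcategories ${}^\perp W_j$ are pairwise distinct.
\end{proof}

\begin{rema}\label{last}
1. The proofs of Proposition \ref{loccase} and Corollary \ref{proper} use only distinguished triangles and graded Hom groups among the modules constructed. So they transfer to other categories.

For example, send an $A$-module $M$ to the representation of the $3$-Kronecker quiver given by $1,x,y:M\to M$. This functor is exact and fully faithful, and its image is closed under extensions. So it preserves $\Hom$ and $\Ext^1$. Both results therefore hold for the path algebra of this quiver, which is hereditary of dimension five. They also hold for $D(\operatorname{QCoh}\mathbb P^2_k)$, in which $\mathcal O\oplus\mathcal O(1)$ generates a localizing subcategory equivalent to the derived category of that algebra. The subcategories obtained in this way are not tensor ideals.

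2. One does obtain tensor ideals in $D(k)\times D(A)$, equipped with the product
$$(V,M)\otimes(V',M')=\bigl(V\otimes_kV',\ (V\otimes_kM')\oplus(M\otimes_kV')\bigr).$$
The internal Hom from $(V,M)$ to $(0,W)$ is $(R\!\Hom_A(M,W),\Hom_k(V,W))$. So for $W\neq0$, the cohomological Bousfield class of $(0,W)$ is $0\times{}^\perp W$. Thus a compactly generated tensor triangulated category can have a proper class of cohomological Bousfield classes. By contrast, homological Bousfield classes always form a set (see \cite[\S2]{bchsz}). This category is not rigidly-compactly generated, and the example says nothing about $SH$.
\end{rema}

\end{document}
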